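\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Bounds for Maximum Weighted Flow-Time\\ and Load Balancing in the Rejection Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rejection model of Choudhury, Das, Garg and Kumar, an online scheduler may reject an $\eps$-fraction of the jobs and is compared with an optimum that serves all of them. For restricted assignment they gave immediate-dispatch algorithms with competitive ratio $O(1/\eps^4)$ for maximum weighted flow-time, $O(1/\eps^6)$ when rejection costs differ from flow-time weights, and $O(\log^2(1/\eps))$ for load balancing. Their lower bounds were $\Omega(1/\eps)$ for flow-time and $\Omega(\log(1/\eps))$ for load balancing.

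We close all three gaps. The optimal ratio for immediate dispatch is $\Theta(1/\eps^2)$ for both flow-time problems and $\Theta(\log(1/\eps))$ for load balancing. Our algorithms are deterministic and work on unrelated machines with arbitrary rejection costs. The new $\Omega(1/\eps^2)$ lower bound holds already for restricted assignment with two distinct weights.
\end{abstract}

\section{Introduction}

\paragraph{The model.}
There are $m$ unrelated machines. Finitely many jobs are revealed one at a time. Job $j$ has a \emph{rejection cost} $c_j>0$ and a size $p_{ij}\in(0,\infty]$ on machine $i$, finite for at least one $i$. \emph{Restricted assignment} is the special case $p_{ij}\in\{p_j,\infty\}$.

An \emph{immediate-dispatch} algorithm must, when a job arrives, either reject it or send it to a machine. A dispatched job never migrates, but it may be rejected later. The algorithm has \emph{budget} $\eps\in(0,1/2]$ if, at all times, the cost of the rejected jobs is at most $\eps$ times the cost of all jobs that have arrived. We write $\OPT$ for the optimal value of an offline non-migratory solution that rejects nothing. There are two objectives.
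\begin{itemize}
\item \emph{Maximum weighted flow-time.} Job $j$ arrives at time $r_j$ and has a weight $w_j>0$. Preemption is allowed. The objective is $\max_j w_jF_j$ over the jobs that are not rejected, where $F_j$ is the completion time of $j$ minus $r_j$.
\item \emph{Load balancing.} The objective is the largest total size of unrejected jobs on a machine. The guarantee must hold after every arrival.
\end{itemize}

\paragraph{Previous results.}
Choudhury, Das, Garg and Kumar~\cite{CDGK} introduced this model. They proved the bounds in the two middle columns below, all for restricted assignment and immediate dispatch.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc|c}
 & lower bound \cite{CDGK} & upper bound \cite{CDGK} & this paper\\ \hline
weighted flow-time, $c_j=w_j$ & $\Omega(1/\eps)$ & $O(1/\eps^4)$ & $\Theta(1/\eps^2)$\\
weighted flow-time, any $c_j$ & $\Omega(1/\eps)$ & $O(1/\eps^6)$ & $\Theta(1/\eps^2)$\\
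load balancing, $c_j=1$ & $\Omega(\log\frac1\eps)$ & $O(\log^2\frac1\eps)$ & $\Theta(\log\frac1\eps)$
\end{tabular}
\end{center}

To our knowledge these bounds have not been improved since. Later work in the model treats other objectives. It includes a $(1/\eps)^{O(1)}$ ratio for weighted $\ell_p$-norms of flow-time under restricted assignment~\cite{CDK}, and an $O(1/\eps^3)$ ratio for non-preemptive total weighted flow-time~\cite{GKL,LMTST}.

\paragraph{New results.}

\begin{theorem}\label{thm:upper}
For maximum weighted flow-time on unrelated machines, with arbitrary weights and rejection costs, there is a deterministic immediate-dispatch algorithm with budget $\eps$ and competitive ratio $O(1/\eps^2)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every immediate-dispatch algorithm for maximum weighted flow-time with budget $\eps\le 2^{-13}$ has competitive ratio $\Omega(1/\eps^2)$. This holds for restricted assignment with $c_j=w_j$, two distinct weights and $O(1/\eps)$ machines. It also holds, against an oblivious adversary, for randomized algorithms that always achieve the ratio but respect the budget only in expectation.
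\end{theorem}

\begin{theorem}\label{thm:load}
For load balancing on unrelated machines, with arbitrary rejection costs, there is a deterministic immediate-dispatch algorithm with budget $\eps$ and competitive ratio $12\ln(3/\eps)+4$.
\end{theorem}

Theorem~\ref{thm:load} matches the $\Omega(\log(1/\eps))$ lower bound of \cite[Section~8]{CDGK}, which holds for deterministic algorithms, restricted assignment, unit sizes and unit costs. Neither of our algorithms needs to know or compute $\OPT$.

Taking $w_j=1/p_j$ and $c_j=1$ in Theorem~\ref{thm:upper} improves the bound of \cite{CDGK} for maximum stretch from $O(1/\eps^6)$ to $O(1/\eps^2)$. We do not claim tightness for that special case, or for the special case of equal weights.

\paragraph{Ideas and credit.}
We take three ingredients from \cite{CDGK}: a background queue for each weight and density class, the rule of serving the queue with the largest product of density and relative backlog, and timeouts at the ends of fixed time blocks. We analyze the queues with a quadratic potential, in the spirit of max-weight scheduling~\cite{TE}. This shows that a backlog of $O(1/\eps)$ times the optimum suffices, even on unrelated machines.

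The remaining difficulty is that jobs may time out in unboundedly many weight and density classes at once. We add two devices. A \emph{rescue lane} of speed $\Theta(\eps)$ finishes the timed-out jobs that are too dense to reject. Its feasibility follows from a Carleson-type packing argument, as used in dyadic harmonic analysis. A \emph{refund} puts the work wasted on a rejected job back into its background queue, so that partly processed jobs cost no extra factor of $1/\eps$.

The lower bound uses the pairing of equally loaded machines from \cite{ANR,CDGK}. We combine it with geometrically growing densities, which stop the algorithm from saving up its budget, and with a final stream of urgent jobs. The load-balancing algorithm combines an exponential potential~\cite{AAFPW} with the density-based pricing used for online assignment with free disposal~\cite{FKMMP}.

We write $x_+=\max\{x,0\}$, and $|X|$ for the measure of a set $X$ of times.

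\section{The flow-time algorithm}\label{sec:alg}

We first let a machine share its speed among several jobs. Section~\ref{sec:finish} removes this assumption. Put
\[
B=\frac{48}{\eps},\qquad H=64B^2,\qquad \eta=\frac{2B}{H}=\frac1{32B},\qquad s=1-\frac2B\ \ge\ \frac23 .
\]

\paragraph{Levels, classes and counters.}
The \emph{level} $k_j$ of job $j$, and its \emph{class} $d_{ij}$ on a machine $i$ with $p_{ij}<\infty$, are the integers defined by
\[
1\le w_j2^{k_j}<2,\qquad\qquad c_j/2<2^{d_{ij}}p_{ij}\le c_j .
\]
The class of a dispatched job is its class on its own machine.

The algorithm keeps a guess $T$, which changes only by doubling. Initially $T=w_1\min_ip_{i1}\le\OPT$, where job $1$ is the first job. We write $D_k=2^kT$, always with the current value of $T$.

For each triple $\alpha=(i,k,d)$ there is a \emph{counter} $Q_\alpha\ge0$, initially $0$. Only finitely many counters are ever nonzero. Let $\alpha(i,j)=(i,k_j,d_{ij})$. Define
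\[
\gamma_\alpha=\frac{2^d}{BD_k},\qquad \pi_\alpha=\gamma_\alpha Q_\alpha,\qquad \lambda_i=\max_{k,d}\pi_{(i,k,d)},\qquad
\Phi_T=\sum_{\alpha=(i,k,d)}\frac{\gamma_\alpha}{2}\,(Q_\alpha-D_k)_+^2 .
\]
We call $\pi_\alpha$ the \emph{price} of the counter. For fixed counters, $\Phi_T$ is nonincreasing in $T$.

\paragraph{Draining.}
While $\lambda_i>0$, machine $i$ decreases its counters of maximum price at total rate $s$. The rate $u_\alpha$ of such a counter is proportional to $1/\gamma_\alpha$, so tied prices fall together. All other counters have $u_\alpha=0$. These rates are piecewise constant.

\paragraph{Processing.}
Each machine $i$ has a \emph{main lane} and a \emph{rescue lane}. Jobs in the main lane are called \emph{waiting}.

For each class $d$, the main lane gives speed $\sum_ku_{(i,k,d)}$ to the waiting class-$d$ job of smallest level, breaking ties by order of arrival. If no class-$d$ job is waiting, this speed is unused. The rescue lane runs earliest-deadline-first at speed $1/B$. The total speed used is at most $1-1/B$.

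\paragraph{Expiry.}
The times at which $T$ is initialized or changed cut time into \emph{phases} $(\tau,\tau']$. The last phase is unbounded. The \emph{$k$-blocks} of a phase are those intervals
\[
\bigl(\tau+nHD_k,\ \tau+(n+1)HD_k\bigr],\qquad n=0,1,2,\dots,
\]
that are contained in the phase. Let $I^-$ and $I^+$ be the first and second halves of a block $I$. Two distinct blocks are either disjoint, or one lies in a half of the other and has a smaller level.

At the end of a $k$-block $I=(a,b]$, every waiting level-$k$ job $j$ with $r_j\le a$ \emph{expires} and leaves the main lane. We call $I$ \emph{the block of $j$}. Let $i$ and $d$ be the machine and class of $j$.
\begin{itemize}
\item If $|\{t\in I^+:\lambda_i(t)\le2^d\}|\ge|I|/4$, then $j$ is \emph{rescued}. Its remaining work enters the rescue lane with deadline $b+|I|$. No counter changes.
\item Otherwise $j$ is rejected, and the amount of processing it has received is added to $Q_{\alpha(i,j)}$. We call this addition a \emph{refund}.
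\end{itemize}
Simultaneous events are handled in the order completions, expiries, arrivals.

\paragraph{Arrivals.}
The algorithm keeps four running totals:
\begin{itemize}
\item $C$, the cost of all jobs whose arrival has been handled;
\item $R_1$, the cost of the jobs rejected on arrival;
\item $R_2$, the cost of the jobs rejected on expiry;
\item $S=\sum_iS_i$, where $S_i=\sum_{k,d}2^d\int u_{(i,k,d)}\,dt$ is the value drained so far on machine $i$.
\end{itemize}
It maintains the invariant
\begin{equation}\label{eq:inv}
\frac{R_1}{4}+\Phi_T\ \le\ \frac{2C+4S}{B}+R_2 .
\end{equation}
When job $j$ arrives, call machine $i$ \emph{admissible} if $p_{ij}\le D_{k_j}$. Choose an admissible machine $i$ minimizing $p_{ij}\pi_{\alpha(i,j)}$, and let $\mu_j$ be the minimum. The \emph{proposed action} is as follows.
\begin{itemize}
\item If $\mu_j<c_j/4$, \emph{accept} $j$: put it in the main lane of $i$ and add $p_{ij}$ to $Q_{\alpha(i,j)}$.
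\item Otherwise reject $j$.
\end{itemize}
If an admissible machine exists and \eqref{eq:inv} would hold after the proposed action, with $c_j$ added to $C$, perform the action. Otherwise double $T$ and try again with the same job. Doubling does not reset the counters or the lanes.

\section{Proof of Theorem~\ref{thm:upper}}

\subsection{The counters and the guess}

\begin{lemma}\label{lem:cap}
At all times, every counter $\alpha=(i,k,d)$ satisfies $Q_\alpha\le BD_k$. Equivalently, $\pi_\alpha\le2^d$.
\end{lemma}

\begin{proof}
If no job has been accepted into $\alpha$, then $Q_\alpha=0$. Otherwise let $j$ be the latest such job, accepted at time $t_0$. Just before its acceptance,
\[
\frac{c_j}{2}\cdot\frac{Q_\alpha}{BD_k}\le p_{ij}\pi_\alpha<\frac{c_j}{4}.
\]
So just after it, $Q_\alpha\le(B/2+1)D_k$.

Since then $Q_\alpha$ has increased only by refunds. These occur at no more than two times: the end of a $k$-block that has $t_0$ in its interior, and the end of the first $k$-block that starts at or after $t_0$. At the latter time all remaining waiting jobs of $\alpha$ expire.

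The jobs of $\alpha$ are served in order of arrival, so at most one waiting job of $\alpha$ is partly processed at any time. Each of the two times therefore adds at most $D_k$. As $D_k$ never decreases, $Q_\alpha\le(B/2+3)D_k\le BD_k$.
\end{proof}

Only counters of maximum price are drained, so Lemma~\ref{lem:cap} gives
\begin{equation}\label{eq:drain}
s\lambda_i=\sum_{k,d}u_{(i,k,d)}\,\pi_{(i,k,d)}\le \frac{dS_i}{dt}.
\end{equation}
A job $j$ on machine $i$ adds at most $2p_{ij}$ to its counter, including any refund, and $2^{d_{ij}}p_{ij}\le c_j$. Hence at all times
\begin{equation}\label{eq:value}
S\le2C\qquad\text{and}\qquad\sum_i\int\lambda_i\,dt\le\frac Ss\le3C ,
\end{equation}
where the integral runs up to the current time.

\begin{lemma}\label{lem:guess}
At all times \eqref{eq:inv} holds and $T<4\,\OPT$. In particular, each arrival is handled after finitely many doublings.
\end{lemma}

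\begin{proof}
The function $\frac{\gamma_\alpha}2(Q_\alpha-z)_+^2$ has derivative $\gamma_\alpha(Q_\alpha-z)_+$ in $Q_\alpha$, and the negative of this in $z$. For $0\le z\le D_k$,
\begin{equation}\label{eq:slope}
\pi_\alpha-\frac{2^d}{B}\ \le\ \gamma_\alpha(Q_\alpha-z)_+\ \le\ \pi_\alpha .
\end{equation}

Invariant \eqref{eq:inv} holds initially, and arrivals preserve it by design. Draining and doubling do not increase $\Phi_T$. By \eqref{eq:slope} and Lemma~\ref{lem:cap}, the refund for a job $j$ increases $\Phi_T$ by at most $2^{d_{ij}}p_{ij}\le c_j$, while $R_2$ increases by $c_j$. So \eqref{eq:inv} always holds.

Suppose that $T$ ever reaches $2\,\OPT$ or more. This first happens by a doubling during the arrival of some job $j_0$, and then $2\,\OPT\le T<4\,\OPT$. We show that $T$ is never doubled again.

Fix an optimal schedule for the whole input, and let $i^*(j)$ be the machine it uses for $j$. Call $j_0$ and all later jobs \emph{new}. For $\alpha=(i,k,d)$, let $Z_\alpha$ be $D_k/2$ plus the remaining work, in the optimal schedule, of the new jobs $j$ that have been handled and have $\alpha(i^*(j),j)=\alpha$.

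The optimal schedule finishes every level-$k$ job within $\OPT/w_j\le2^k\OPT\le D_k/2$ of its release. Hence $i^*(j)$ is admissible for every new job $j$. For the same reason, the optimal schedule never has more than $D_k/2$ released and unfinished level-$k$ work on one machine. Thus $Z_\alpha\le D_k$, and
\[
\Psi:=\sum_\alpha\frac{\gamma_\alpha}{2}(Q_\alpha-Z_\alpha)_+^2\ \ge\ \Phi_T .
\]
It therefore suffices to show that the inequality
\begin{equation}\label{eq:strong}
\frac{R_1}{4}+\Psi\ \le\ \frac{2C+4S}{B}+R_2
\end{equation}
holds just after the doubling, and is preserved by proposed actions, refunds and the passage of time. Every later proposed action then passes the test \eqref{eq:inv}.

\emph{Start.} Just after the doubling, $Z_\alpha=D_k/2$ for all $\alpha$, so $\Psi=\frac12\Phi_{T/2}$. Thus \eqref{eq:strong} follows from \eqref{eq:inv} for the previous guess $T/2$.

\emph{Arrival of a new job $j$.} Let $p^*=p_{i^*(j),j}$ and $\alpha^*=\alpha(i^*(j),j)$. First raise $Z_{\alpha^*}$ by $p^*$. By \eqref{eq:slope}, this decreases $\Psi$ by at least
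\[
p^*\pi_{\alpha^*}-c_j/B\ \ge\ \mu_j-c_j/B .
\]
Now perform the proposed action. If it is a rejection, $R_1/4$ increases by $c_j/4\le\mu_j$. If it is an acceptance into $\alpha=\alpha(i,j)$, then $p_{ij}\le D_{k_j}$, so $\Psi$ increases by at most
\[
p_{ij}\gamma_\alpha(Q_\alpha+D_{k_j})\ \le\ \mu_j+c_j/B ,
\]
where $Q_\alpha$ is the value before the acceptance. In both cases the left side of \eqref{eq:strong} increases by at most $2c_j/B$ in total. The right side increases by exactly this amount.

\emph{Refund for a job $j$.} As before, $\Psi$ increases by at most $c_j$ and $R_2$ increases by $c_j$.

\emph{Passage of time.} On machine $i$, the optimal schedule decreases the values $Z_\alpha$ at total rate at most $1$. By \eqref{eq:slope} and \eqref{eq:drain}, the terms of $\Psi$ belonging to machine $i$ increase at total rate at most
\[
\lambda_i-\sum_{k,d}u_{(i,k,d)}\Bigl(\pi_{(i,k,d)}-\frac{2^d}{B}\Bigr)
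=\frac{2\lambda_i}{B}+\frac1B\frac{dS_i}{dt}
\le\frac4B\frac{dS_i}{dt}.
\]
Summing over $i$ shows that \eqref{eq:strong} is preserved.
\end{proof}

\subsection{Expired jobs}

Define the \emph{charge} $q_j$ of an expired job $j$ on machine $i$ as follows. If $j$ is rescued, $q_j$ is its remaining work at expiry. If $j$ is rejected, $q_j$ is its full size $p_{ij}$.

For a fixed machine $i$ and class $d$, let $P_k(t)$ be the remaining work at time $t$ of the waiting class-$d$ jobs of level at most $k$. Let $E_k(a,t)$ be the total charge of the class-$d$ jobs of level at most $k$ that expire on $i$ during $(a,t]$.

\begin{lemma}\label{lem:gap}
Let the $k$-block $I=(a,b]$ be the block of an expired class-$d$ job on machine $i$. Then for all $t\in I$,
\[
P_k(t)+E_k(a,t)\ \le\ \eta\,|I|\,\min\{1,\lambda_i(t)/2^d\}.
\]
At $t=b$, the quantities are taken after the expiries and before the arrivals.
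\end{lemma}

\begin{proof}
Let $V_k=\sum_{k'\le k}Q_{(i,k',d)}$ and $G=V_k-P_k$. The quantity $G$ changes as follows.
\begin{itemize}
\item An acceptance leaves $G$ unchanged.
\item While $P_k>0$, the main lane decreases $P_k$ at rate $\sum_{k'}u_{(i,k',d)}$, summed over all levels. This is at least the rate at which $V_k$ is drained, so $G$ does not decrease.
\item The expiry of a class-$d$ job $j$ of level at most $k$ on machine $i$ increases $G$ by exactly $q_j$. Indeed, its remaining work leaves $P_k$, and if it is rejected, its processed work is added to $V_k$.
\end{itemize}
When $P_k=0$ we have $G=V_k\ge0$. Hence $G\ge0$ at all times.

A job whose block is $I$ waits throughout $(a,b)$, so $P_k>0$ there. Therefore $G(t)\ge E_k(a,t)$ for $t\in I$, that is, $P_k(t)+E_k(a,t)\le V_k(t)$. Finally, each class-$d$ price on machine $i$ is at most $\min\{2^d,\lambda_i\}$, so
\[
V_k(t)\le\sum_{k'\le k}BD_{k'}\min\{1,\lambda_i(t)/2^d\}=2BD_k\min\{1,\lambda_i(t)/2^d\}.
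\]
Since $|I|=HD_k$, we have $2BD_k=\eta|I|$.
\end{proof}

\begin{lemma}\label{lem:budget}
At all times, $R_1+R_2\le\eps C$.
\end{lemma}

\begin{proof}
Fix a machine $i$ and a class $d$. Consider the blocks of the class-$d$ jobs rejected on expiry on $i$ so far. The maximal blocks among these are pairwise disjoint. Let $I=(a,b]$ be one of them.

By Lemma~\ref{lem:gap} with $t=b$, the rejected class-$d$ jobs on $i$ whose blocks lie in $I$ have total size at most $\eta|I|$. Their total cost is thus at most $2^{d+1}\eta|I|$. Since $I$ is the block of a job that was not rescued, $\lambda_i>2^d$ on more than a quarter of $I$. So this cost is at most $8\eta\,2^d\,|\{t\in I:\lambda_i(t)>2^d\}|$.

Sum over the maximal blocks, the classes and the machines. Using $\sum_{d:\,2^d<\lambda}2^d\le2\lambda$ and \eqref{eq:value}, we get
\[
R_2\le16\eta\sum_i\int\lambda_i\,dt\le48\eta C=\frac{3C}{2B}.
\]
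By \eqref{eq:inv} and \eqref{eq:value}, $R_1\le40C/B+4R_2\le46C/B$. Hence $R_1+R_2\le48C/B=\eps C$.
\end{proof}

\begin{lemma}\label{lem:pack}
For every machine $i$ and time interval $J$, the rescued jobs on $i$ whose blocks lie in $J$ have total charge at most $|J|/(2B)$.
\end{lemma}

\begin{proof}
For each integer $d$ define
\[
y_d(t)=\begin{cases}\lambda_i(t)/2^d&\text{if }\lambda_i(t)\le2^d,\\ 0&\text{otherwise.}\end{cases}
\]
Summing a geometric series gives $\sum_dy_d(t)\le2$. Fix $d$, and let $\mathcal R$ be the set of class-$d$ jobs among those in the statement. We prove
\begin{equation}\label{eq:class}
\sum_{j\in\mathcal R}q_j\le8\eta\int_Jy_d(t)\,dt .
\end{equation}
Summing \eqref{eq:class} over $d$ gives the bound $16\eta|J|=|J|/(2B)$.

Let $\mathcal B$ be the set of distinct blocks of the jobs in $\mathcal R$. Let $\mathcal B^*$ consist of those blocks of $\mathcal B$ that do not lie in the first half of another block of $\mathcal B$. This family has two properties.
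\begin{enumerate}
\item[(a)] Every block in $\mathcal B\setminus\mathcal B^*$ lies in $I^-$ for some $I\in\mathcal B^*$. To see this, take the largest $I\in\mathcal B$ whose first half contains the block.
\item[(b)] The first halves $I^-$, for $I\in\mathcal B^*$, are pairwise disjoint. Indeed, if $I'\subsetneq I$ are both in $\mathcal B^*$, then $I'\subseteq I^+$.
\end{enumerate}
For $I\in\mathcal B^*$, let $q(I)$ be the total charge of the jobs of $\mathcal R$ whose block equals $I$ or lies in $I^-$. Put $z_I=q(I)/(\eta|I|)$. By (a),
\begin{equation}\label{eq:cover}
\sum_{j\in\mathcal R}q_j\le\eta\sum_{I\in\mathcal B^*}z_I|I| .
\end{equation}

Let $I=(a,b]\in\mathcal B^*$ have level $k$, and let $t$ be an interior point of $I^+$. A job whose block lies in $I^-$ has level less than $k$ and has expired in $(a,t]$. A job $j\in\mathcal R$ whose block is $I$ is still waiting at $t$, with remaining work at least $q_j$. So $q(I)\le P_k(t)+E_k(a,t)$, and Lemma~\ref{lem:gap} gives $z_I\le\lambda_i(t)/2^d$. Since $I$ is the block of a rescued job, it follows that
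\begin{equation}\label{eq:quarter}
|\{t\in I:y_d(t)\ge z_I\}|\ge|I|/4 .
\end{equation}

For $z>0$, let $U_z\subseteq J$ be the union of the blocks $I\in\mathcal B^*$ with $z_I\ge z$. It is the disjoint union of the maximal such blocks. Using first (b), and then \eqref{eq:quarter} for these maximal blocks,
\[
\sum_{I\in\mathcal B^*:\,z_I\ge z}|I|\ \le\ 2|U_z|\ \le\ 8\,|\{t\in J:y_d(t)\ge z\}| .
\]
Integrating over $z>0$ gives $\sum_{I\in\mathcal B^*}z_I|I|\le8\int_Jy_d\,dt$. With \eqref{eq:cover}, this proves \eqref{eq:class}.
\end{proof}

\begin{lemma}\label{lem:edf}
Every rescued job meets its deadline.
\end{lemma}

\begin{proof}
We use the classical criterion for a single machine of speed $\sigma$ (see~\cite{Horn}). Preemptive earliest-deadline-first meets all deadlines if, for every interval $[t_1,t_2]$, the jobs whose release time and deadline both lie in the interval have total work at most $\sigma(t_2-t_1)$.

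A rescued job $j$ with block $(b-h,b]$ enters the rescue lane at time $b$, with work $q_j$ and deadline $b+h$. If $[b,b+h]\subseteq[t_1,t_2]$, then its block lies in $J=[2t_1-t_2,\,t_2]$. By Lemma~\ref{lem:pack}, all such jobs on one machine have total work at most $|J|/(2B)=(t_2-t_1)/B$. The rescue lane has speed $1/B$, so the criterion applies.
\end{proof}

\subsection{Flow-times, and one job at a time}\label{sec:finish}

Let $T_{\max}<4\,\OPT$ be the final guess, and let $j$ be a level-$k$ job that is not rejected. In a phase with guess $T$, it waits for at most $2H2^kT$ time, because any period of this length within the phase contains a whole $k$-block. The guesses of successive phases at least double, so $j$ spends at most $4H2^kT_{\max}$ time in the main lane. By Lemma~\ref{lem:edf}, it spends at most $H2^kT_{\max}$ time in the rescue lane. Its flow-time is therefore at most $5H2^kT_{\max}$.

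It remains to remove speed sharing. We run the algorithm of Section~\ref{sec:alg} as a simulation and copy its dispatch and rejection decisions. For an accepted job $j$, let its \emph{period} $g_j$ be the value of $D_{k_j}$ at acceptance.

At each time $r_j+ng_j$, $n\ge1$, we release a \emph{piece} of $j$. Its size is the work that the simulation did on $j$ during the preceding $g_j$ time units. Empty pieces are ignored. Each real machine runs, preemptively, a pending piece of smallest period, with ties broken by release order. When a job is rejected, its pending pieces are discarded. The real schedule is never ahead of the simulation on any job, so a rejected job is indeed unfinished.

Consider a piece of period $g$ that is released at time $t$ and completed at time $b$. Let $a\le t$ be the last time at which no piece of period at most $g$, released strictly before $a$, is pending. Throughout $[a,b]$ the machine works on pieces of period at most $g$ released in $[a,b]$. These pieces represent simulated work done in $[a-g,b]$. The simulation uses speed at most $1-1/B$, so
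\[
b-a\le(1-1/B)(b-a+g),\qquad\text{and hence}\qquad b-t\le(B-1)g .
\]
The last piece of $j$ is released at most $g_j$ after the simulated completion of $j$. So the real completion is later than the simulated one by at most $Bg_j\le B2^kT_{\max}$. Since $w_j2^k<2$, the real schedule satisfies
\[
w_jF_j\le2(5H+B)\,T_{\max}\le(40H+8B)\,\OPT=O(1/\eps^2)\cdot\OPT .
\]
Together with Lemma~\ref{lem:budget}, this proves Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Fix a possibly randomized immediate-dispatch algorithm. Assume that on every instance its objective is at most $K\cdot\OPT$, where $K\ge1$, and its expected rejected weight is at most $\eps$ times the total weight. Put
\[
b=\Bigl\lfloor\frac1{1024\,\eps}\Bigr\rfloor\ge8,\qquad m=8b,\qquad L=\lceil2K\rceil,\qquad\rho_e=2^eL^2\quad(e=0,1,\dots).
\]
We build one instance on $m$ machines. The construction uses only expectations over the algorithm's random choices, so the adversary is oblivious. We first create an average backlog of $\Omega(1/\eps)$, and then leave the algorithm no time to clear it.

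\paragraph{Lost jobs.}
The instance, and hence each of its prefixes, will have $\OPT\le2$. So a job $j$ that is not completed by time $r_j+L/w_j$ must eventually be rejected. We call such a job \emph{lost} at time $r_j+L/w_j$ or at its rejection, whichever comes first. A job rejected on arrival is regarded as dispatched to one of its machines and lost at once. The \emph{lost work} of a job is its remaining work when it is lost. Applying the budget to the instance consisting of the jobs released before time $t$ gives
\begin{equation}\label{eq:lost}
\mathbb E[\text{weight lost before }t]\le\eps\cdot(\text{weight released before }t).
\end{equation}

\emph{Epoch} $e$ is the interval $[eL,(e+1)L)$. A \emph{batch} released in epoch $e$ consists of $\rho_e$ jobs of weight $1$ and size $1/\rho_e$. It has total size $1$ and density (weight per unit size) $\rho_e$. A batch job that is lost at or after time $eL$ was released at or after time $(e-1)L$. It therefore has density at least $\rho_e/2$.

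For an integer $t\ge0$, let $q_i(t)$ be the expected remaining work at time $t$ of the jobs on machine $i$ that were released before $t$ and were not lost before $t$.

\paragraph{Stage 1: creating a backlog.}
For $t=0,1,2,\dots$, as long as $\sum_iq_i(t)<mb/2$, play the following round. Write $q_i=q_i(t)$.

More than $m/2=4b$ machines have $q_i<b$. Split $[0,b)$ into $2b$ intervals of length $1/2$, and pair up machines whose values $q_i$ lie in the same interval. At most $2b$ of these machines are left over, so there are at least $b$ pairs.

At time $t$, release for each pair $\{u,v\}$ one batch whose jobs can run on $u$ or $v$. Let $f_u$ and $f_v=1-f_u$ be the expected amounts dispatched to $u$ and $v$. Name the machines so that $q_u+f_u\ge q_v+f_v$. At time $t+\frac12$, release one batch that can run only on $u$. At the same time, release for each unpaired machine one batch that can run only there.

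An offline schedule sends the shared batch of each pair to $v$. Every machine then receives exactly one batch in the round, and runs it during $[t+\frac12,t+\frac32]$. So all offline flow-times are at most $3/2$.

\begin{lemma}
Stage 1 stops after finitely many rounds.
\end{lemma}

\begin{proof}
Let $\psi$ be the continuous function that is $0$ on $(-\infty,-1]$, equals $(x+1)^2/(2(b+2))$ on $[-1,b+1]$, and has slope $1$ on $[b+1,\infty)$. It is nondecreasing and $1$-Lipschitz. Put $Y(t)=\sum_i\psi(q_i(t))$.

In round $t$, let $\ell_i(t)$ be the expected work lost on machine $i$ during $[t,t+1)$. Let $x_i$ be $q_i$, plus the expected work dispatched to $i$ in the round, minus $1$. Then $q_i(t+1)\ge x_i-\ell_i(t)$, and so $\psi(q_i(t+1))\ge\psi(x_i)-\ell_i(t)$.

An unpaired machine has $x_i=q_i$. A pair has $x_u=q_u+f_u$ and $x_v=q_v+f_v-1$. Thus
\[
x_u+x_v=q_u+q_v,\qquad x_u-x_v\ge1,\qquad|q_u-q_v|\le\tfrac12 .
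\]
All four numbers $x_u,x_v,q_u,q_v$ lie in $[-1,b+1]$, where $\psi$ is quadratic. Hence
\[
\psi(x_u)+\psi(x_v)-\psi(q_u)-\psi(q_v)=\frac{(x_u-x_v)^2-(q_u-q_v)^2}{4(b+2)}\ge\frac{3}{16(b+2)} .
\]
There are at least $b$ pairs and $3b\ge b+2$, so
\[
Y(t+1)\ge Y(t)+\frac1{16}-\sum_i\ell_i(t).
\]

Suppose that all $L$ rounds of epoch $e$ are played. The weight released before the end of the epoch is $mL(\rho_0+\dots+\rho_e)\le2mL\rho_e$. Jobs lost during the epoch have density at least $\rho_e/2$. By \eqref{eq:lost}, the expected work lost during the epoch is at most
\[
4\eps mL=32\,\eps bL\le L/32 .
\]
So $Y$ increases by at least $L/32$ over every complete epoch. But as long as Stage 1 continues, $Y(t)\le\sum_i(q_i(t)+1)<mb/2+m$. Hence Stage 1 must stop.
\end{proof}

\paragraph{Stage 2: a stream of urgent jobs.}
Let $t^*$ be the time at which Stage 1 stops, so $\sum_iq_i(t^*)\ge mb/2$. Let $e$ be the epoch containing $t^*$. For each machine, release $\rho_e$ jobs that can run only there, each of weight $L$ and size $L/\rho_e$. Their release times are $t^*+1+nL/\rho_e$ for $0\le n<\rho_e$.

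The offline schedule has finished Stage 1 by time $t^*+\frac12$. It runs each new job on release, with weighted flow-time $L^2/\rho_e\le1$. Thus $\OPT\le2$, as promised. The total weight of the instance is at most $2mL\rho_e+mL\rho_e=3mL\rho_e$.

In the algorithm's schedule, every job is completed or lost by time $t^*+L+2$. During $[t^*,t^*+L+2]$ the machines can do at most $m(L+2)$ work. The expected backlog at $t^*$ is at least $mb/2$, and Stage 2 adds $mL$ work. So the expected work lost at or after $t^*$ is at least
\[
mb/2+mL-m(L+2)=m(b/2-2)\ge mb/4 .
\]
All of this work has density at least $\rho_e/2$. The budget therefore gives $mb\rho_e/8\le\eps\cdot3mL\rho_e$, that is, $L\ge b/(24\eps)$. Since $L\le3K$,
\[
K\ \ge\ \frac{b}{72\,\eps}\ =\ \Omega(1/\eps^2).
\]
This proves Theorem~\ref{thm:lower}.\qed

\section{Proof of Theorem~\ref{thm:load}}

Let $M=3\ln(3/\eps)$. Define a convex function $g$ on $[0,\infty)$ by
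\[
g(0)=0,\qquad g'(x)=\min\{1,e^{(x-M)/3}\}.
\]
Then $g(x)\ge(x-M)_+$ and $g'(0)=\eps/3$. Also $g'$ is continuous and $g''\le g'/3$ except at $x=M$. Integrating gives $g'(x)\le(\eps+g(x))/3$. Since $e^{1/3}<3/2$,
\begin{equation}\label{eq:g}
g'(x+1)\le e^{1/3}g'(x)\le\frac{\eps+g(x)}{2}.
\end{equation}

\paragraph{One phase.}
A phase has a fixed guess $T$ and ignores all jobs of earlier phases. Call $x_{ij}=p_{ij}/T$ the \emph{scaled size} of job $j$ on machine $i$, and call $c_j/x_{ij}$ its \emph{density} there. Machine $i$ is \emph{admissible} for $j$ if $x_{ij}\le1$.

For $\theta>0$, let $L_i(\theta)$ be the total scaled size of the jobs of density at least $\theta$ that have been dispatched to $i$ in this phase, including those since rejected. Put
\[
\Phi=\sum_i\int_0^\infty g(L_i(\theta))\,d\theta ,
\]
which is finite. The algorithm has two rules.
\begin{itemize}
\item Dispatch each job to an admissible machine on which it increases $\Phi$ the least.
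\item On each machine, list all jobs dispatched in this phase by decreasing density, with ties broken by order of arrival. Reject every job whose predecessors in the list have total scaled size at least $M$.
\end{itemize}
A job's set of predecessors only grows, so the second rule never undoes a rejection. The jobs kept on a machine have total scaled size at most $M+1$.

The jobs of density at least $\theta$ form a prefix of the list. Hence the rejected ones among them have total scaled size at most $(L_i(\theta)-M)_+\le g(L_i(\theta))$. Cost equals scaled size times density. Integrating over $\theta$ and summing over $i$ therefore shows that the cost rejected in the phase is at most $\Phi$.

\begin{lemma}\label{lem:load}
If $T\ge\OPT$, then every job has an admissible machine. Moreover, $\Phi\le\eps C$ after every dispatch, where $C$ is the cost of the jobs dispatched in the phase so far.
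\end{lemma}

\begin{proof}
Fix an optimal assignment. Let $i^*(j)$ be the machine it uses for $j$, and let $x_j^*$ and $\theta_j^*$ be the scaled size and density of $j$ there. Since $T\ge\OPT$, we have $x_j^*\le1$, so $i^*(j)$ is admissible.

Let $Z_i(\theta)$ be the sum of $x_j^*$ over the jobs of the phase so far with $i^*(j)=i$ and $\theta_j^*\ge\theta$. Then $Z_i(\theta)\le1$ and $\sum_i\int_0^\infty Z_i(\theta)\,d\theta=C$.

The increase in $\Phi$ caused by job $j$ was at most the increase it would have caused on $i^*(j)$. The functions $L_i$ only grow and $g$ is convex. So, in terms of the current functions $L_i$, that increase was at most
\[
x_j^*\int_0^{\theta_j^*}g'\bigl(L_{i^*(j)}(\theta)+1\bigr)\,d\theta .
\]
Summing over $j$ and using \eqref{eq:g},
\[
\Phi\le\sum_i\int_0^\infty Z_i(\theta)\,g'(L_i(\theta)+1)\,d\theta
\le\sum_i\int_0^\infty Z_i(\theta)\,\frac{\eps+g(L_i(\theta))}{2}\,d\theta
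\le\frac{\eps C}{2}+\frac{\Phi}{2}.
\]
Hence $\Phi\le\eps C$.
\end{proof}

\paragraph{Doubling.}
Start with $T=\min_ip_{i1}\le\OPT$. Suppose that an arriving job has no admissible machine, or that dispatching it would make $\Phi>\eps C$, with its own cost included in $C$. In that case do not dispatch it. Instead, double $T$ and start a new phase with this job, repeating if necessary.

Each phase rejects at most an $\eps$-fraction of its own cost at all times, so the budget is respected. By Lemma~\ref{lem:load}, $T$ is doubled only when $T<\OPT$. Hence every guess is less than $2\,\OPT$, and the guesses sum to less than $4\,\OPT$. The load on every machine is therefore at most
\[
4(M+1)\,\OPT=\bigl(12\ln(3/\eps)+4\bigr)\,\OPT .
\]
The same argument applies to every prefix of the input. This proves Theorem~\ref{thm:load}.\qed

\end{document}
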